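\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\MG}{\mathbf{M}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\mbm}{\overline{\mathbf{m}}}
\newcommand{\mPhi}{\mathbf{\Phi}}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\barf}{\bar{f}}
\newcommand{\lcr}{\lambda_{cr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dirac}{\mathrm{Dirac}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Stationary random metrics on the hierarchical figure eight\\ via an invariant convex set}
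\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khristoforov, Kleptsyn and Triestino proved that a multiplicative cascade with any non-atomic, fully supported law defines a stationary random metric on the hierarchical figure eight-graph. We give a short proof of their theorem. The distribution functions with median $1$ that satisfy
\[
F(2x)-F(x)\ge c\,\bigl(F(x)-\tfrac18\bigr)\qquad\text{for }0<x<1
\]
form a compact convex set. For small $c>0$ this set is preserved by the glueing operator, normalized by the median. One application of the Schauder--Tychonoff theorem then gives both the normalizing constant and the stationary law, with no cut-off and no passage to a critical parameter. In a separate section we give a condensed proof of the accompanying theorem on convergence and uniqueness.
\end{abstract}

\tableofcontents

\section{Presentation}

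\subsection{Introduction}

A multiplicative cascade assigns to each cell of a self-similar space a product of independent random factors. These weights can be turned into a random measure by martingale arguments \cite{KP}, and on an interval this also yields a random metric \cite{DL,BS}. When several paths compete, distances are no longer additive, and even the correct normalization is unknown in advance. This is a central difficulty of Liouville quantum gravity, where the metric was eventually constructed in \cite{DDDF,GM}.

Hierarchical graphs are among the simplest spaces on which paths compete. Answering a question of Benjamini, Khristoforov, Kleptsyn and Triestino \cite{KKT} constructed a stationary random metric on the hierarchical figure eight-graph, with no moment assumption on the cascade. Their proof relies on a \emph{cut-off method}, later developed in \cite{KT}, and we know of no other proof. The purpose of this note is to replace that method by an inequality for distribution functions that is preserved by the recursion.

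\subsection{The renormalization operator}

We recall the setting of \cite{KKT}. The \emph{figure eight-graph} has three vertices: $I$, $O$ and a middle one. Its edges $1$ and $2$ go from $I$ to the middle vertex, and its edges $3$ and $4$ go from the middle vertex to $O$. Let $\Gamma_0$ be a single edge from $I$ to $O$, and obtain $\Gamma_{n+1}$ from $\Gamma_n$ by substituting a figure eight for every edge. The vertex sets $V_n$ increase to a countable set $V_\infty$. The set $V_{n+1}$ consists of four copies of $V_n$, arranged like the edges of the figure eight and joined at their points $I$ and $O$. The same then holds for $V_\infty$, with four copies of itself.

Let $\MG$ be the set of complete metric spaces containing $V_\infty$ as a dense subset. Such a space is the completion of $V_\infty$, so we identify $\MG$ with the set of metrics on $V_\infty$. With the topology of pointwise convergence it is a Polish space.

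Write $\R_+=(0,\infty)$ and fix a probability measure $m$ on $\R_+$. Given $d_1,\dots,d_4\in\MG$, put these metrics on the four copies of $V_\infty$, and define the distance between two points as the least length of a chain joining them, each step of which stays in one copy. Multiplying this distance by $\lambda\xi$, where $\lambda,\xi>0$, gives a metric $\mathcal R_\lambda(d_1,\dots,d_4;\xi)\in\MG$. For a probability measure $\mm$ on $\MG$ set
\[
\mPhi_\lambda[\mm]=(\mathcal R_\lambda)_*\bigl(\mm^{\otimes4}\otimes m\bigr).
\]
A fixed point of $\mPhi_\lambda$ is called a \emph{$\mPhi_\lambda$-stationary random metric}. We write $\Upsilon_a$ for the operation on laws induced by multiplying all distances by $a>0$. It commutes with $\mPhi_\lambda$.

\subsection{The main result}

The following is Theorem~1 of \cite{KKT}, except that its first assertion also allows $m$ to have atoms.

\begin{thm}\label{t:main}
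Let $m$ be a fully supported probability measure on $\R_+$. Then there exist $\lcr>0$ and a $\mPhi_{\lcr}$-stationary random metric $\mbm$. If $m$ is non-atomic, so is $\mbm$.
\end{thm}

The whole proof is in Section~\ref{s:existence}. For completeness, Section~\ref{s:convergence} proves the companion statement, Theorem~2 of \cite{KKT}.

\begin{thm}\label{t:unique}
Suppose that $m(dx)=\rho(\log x)\frac{dx}{x}$, where $\rho$ is continuous, strictly positive, and tends to $0$ at $\pm\infty$. Let $\mbm$ be a $\mPhi_{\lcr}$-stationary random metric. For every probability measure $\mm$ on $\MG$ there is $a>0$ such that $\mPhi_{\lcr}^n[\mm]\to\Upsilon_a[\mbm]$ weakly. In particular, $\mbm$ is unique up to rescaling.
\end{thm}

\section{Strategy of the proof}

\subsection{Reduction to the distance between $I$ and $O$}

Let $\cP$ be the space of probability measures on $[0,\infty]$ with the weak-$*$ topology. For $\mu\in\cP$, take independent random variables $X_1,\dots,X_4$ of law $\mu$ and $\xi$ of law $m$, and set
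\begin{equation}\label{eq:S}
A=\min(X_1,X_2),\qquad B=\min(X_3,X_4),\qquad S=A+B .
\end{equation}
Let $\Phi_\lambda[\mu]$ be the law of $\lambda\xi S$. Every chain from $I$ to $O$ visits the middle vertex, so $\Phi_\lambda$ describes the action of $\mPhi_\lambda$ on the law of $d(I,O)$. As in \cite{KKT}, everything reduces to the recursive distributional equation $\Phi_\lambda[\mu]=\mu$ (see \cite{AB} for a survey of such equations).

\begin{thm}\label{t:stat}
If $m$ is fully supported, there exist $\lcr>0$ and a probability measure $\bmu$ on $\R_+$ with $\Phi_{\lcr}[\bmu]=\bmu$. If $m$ is non-atomic, so is $\bmu$.
\end{thm}

\begin{thm}\label{t:conv}
Let $m$ be as in Theorem~\ref{t:unique}, and let $\bmu=\Phi_{\lcr}[\bmu]$ be a probability measure on $\R_+$. For every probability measure $\mu$ on $\R_+$ there is $a>0$ such that $\Phi_{\lcr}^n[\mu]\to\Upsilon_a[\bmu]$.
\end{thm}

\subsection{The invariant set}

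The space $\cP$ is compact and convex, so fixed points are easy to find. The problem is that some of them charge $0$ or $\infty$. For instance $p_{cr}\Dirac_0+(1-p_{cr})\Dirac_\infty$ is fixed by every $\Phi_\lambda$, where $p_{cr}=\frac{3-\sqrt5}{2}$ is the critical probability for percolation on the hierarchical graph.

The proof in \cite{KKT} truncates distances and defines $\lcr$ as the threshold below which the truncated process collapses. It shows that this threshold is positive and finite, and that collapse also occurs at the threshold. It then takes a rescaled limit of truncated solutions, and excludes by a further argument an atom of mass $p_{cr}$ at $0$.

We exclude the degenerate solutions from the start, by imposing the inequality in the abstract. It says that the distribution function has no flat stretch between the levels $\frac18$ and $\frac12$, which lie on either side of $p_{cr}$. Its invariance comes from two observations.
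\begin{itemize}
\item Glueing improves the inequality, essentially replacing $\frac18$ by $\frac1{10}$.
\item Multiplication by $\xi$ uses up no more than this gain. If $S$ has appreciable mass near a given point, the full support of $m$ gives the inequality there directly. If not, the distribution function of $S$ is nearly constant around that point, and the improved inequality can be averaged over $\xi$.
\end{itemize}
No estimate on the tails is needed.

\subsection{Related work}

The reduction to the law of $d(I,O)$, the compactification of the half-line and the use of the percolation function $\theta$ below are taken from \cite{KKT}. Finding an eigenvector as a fixed point of a normalized map is a classical device of Perron--Frobenius theory \cite{KR}.

The closest precedent for our inequality is the work of Bramson and Zeitouni \cite{BZ}. They prove tightness for recursions such as that of the maximum of a branching random walk, under a tail assumption on the steps, by tracing a flat stretch of the distribution function back to the previous generation. The fact that a network makes distribution functions steeper goes back to Moore and Shannon \cite{MS}, and underlies the closure theorem of Birnbaum, Esary and Marshall \cite{BEM}.

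In logarithmic coordinates, $\bmu$ is a bistable travelling wave; general constructions of such waves are given in \cite{Chen,Y,FZ}. A related min-max recursion with noise is studied in \cite{ARS}. None of these results is used here. Section~\ref{s:convergence} claims no new idea: it is a streamlined form of the argument in \cite{KKT}, which is a squeezing argument of the kind found in \cite{FM,Chen}.

\section{Existence of a stationary random metric}\label{s:existence}

\subsection{From the marginal distance to the metric}

\begin{prop}\label{p:reduction}
Theorem~\ref{t:stat} implies Theorem~\ref{t:main}, and Theorem~\ref{t:conv} implies Theorem~\ref{t:unique}.
\end{prop}

\begin{proof}
Write $\mPhi=\mPhi_{\lcr}$ and $\Phi=\Phi_{\lcr}$. Let $\pi_n\mm$ be the law of the restriction to $V_n$ of a metric of law $\mm$. Thus $\pi_0\mm$ is the law of $d(I,O)$, and $\pi_0\mPhi[\mm]=\Phi[\pi_0\mm]$.

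A chain can pass from one copy of $V_\infty$ to another only at the three junction points. Hence the restriction of $\mathcal R_{\lcr}(d_1,\dots,d_4;\xi)$ to $V_{n+1}$ is a continuous function of $\xi$ and of the restrictions of the $d_i$ to $V_n$. So there are weakly continuous maps $\Psi_n$, and $\Theta_n=\Psi_{n-1}\circ\dots\circ\Psi_0$, such that for every $\mm$
\begin{equation}\label{eq:local}
\pi_{n+1}\mPhi[\mm]=\Psi_n(\pi_n\mm),\qquad
\pi_n\mPhi^k[\mm]=\Theta_n\bigl(\Phi^{k-n}[\pi_0\mm]\bigr)\quad(k\ge n).
\end{equation}

Let $\bmu$ be given by Theorem~\ref{t:stat}. Choose any $\mm$ with $\pi_0\mm=\bmu$, for example the law of a random multiple of a fixed metric. Then $\pi_n\mPhi^k[\mm]=\Theta_n(\bmu)$ for all $k\ge n$, so the laws $\Theta_n(\bmu)$ are consistent. Kolmogorov's extension theorem gives a law $\mbm$ on $\MG$ with $\pi_n\mbm=\Theta_n(\bmu)$ for all $n$. It is stationary, because
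\[
\pi_{n+1}\mPhi[\mbm]=\Psi_n(\Theta_n(\bmu))=\pi_{n+1}\mbm .
\]
If $\bmu=\pi_0\mbm$ has no atoms, neither does $\mbm$.

For the second implication, let $\mbm$ be stationary and $\mm$ arbitrary. Theorem~\ref{t:conv} gives $a>0$ with $\Phi^k[\pi_0\mm]\to\pi_0\Upsilon_a[\mbm]$. Applying \eqref{eq:local} to $\mm$ and to the stationary law $\Upsilon_a[\mbm]$, we get $\pi_n\mPhi^k[\mm]\to\pi_n\Upsilon_a[\mbm]$ as $k\to\infty$, for every $n$. This is weak convergence on $\MG$.
\end{proof}

\subsection{Notation}

Until the end of this section, $m$ is fully supported. For $\mu\in\cP$, with the notation \eqref{eq:S}, put
\[
F(x)=\Prob(X_1\le x),\qquad H(x)=\Prob(S\le x),\qquad G(x)=\Prob(\xi S\le x).
\]
Let $\theta(p)=p^2(2-p)^2$. This function increases on $[0,1]$, and $\theta(\frac12)=\frac9{16}$. Since $\theta(p)-p=p(p-1)(p^2-3p+1)$, its fixed points in $[0,1]$ are $0$, $1$ and $p_{cr}\in(\frac18,\frac12)$.

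Both $A$ and $B$ have distribution function $F(2-F)$, and $\max(A,B)\le S\le2\max(A,B)$. Therefore
\begin{gather}
\theta\bigl(F(t/2)\bigr)\le H(t)\le\theta\bigl(F(t)\bigr)\qquad(t\in\R_+),\label{eq:sandwich}\\
\Prob(S=0)=\theta\bigl(\mu(\{0\})\bigr),\qquad \Prob(S<\infty)=\theta\bigl(\mu([0,\infty))\bigr).\label{eq:ends}
\end{gather}
The map $(\lambda,\mu)\mapsto\Phi_\lambda[\mu]$ is continuous on $\R_+\times\cP$, because $\lambda\xi S$ is a continuous $[0,\infty]$-valued function of $\lambda,\xi\in\R_+$ and $X_1,\dots,X_4\in[0,\infty]$.

We shall apply the following classical result \cite[Theorem V.10.5]{DS} in the dual of $C([0,\infty])$ with its weak-$*$ topology.

\begin{thm*}[Schauder--Tychonoff]
Every continuous map from a nonempty compact convex subset of a Hausdorff locally convex space to itself has a fixed point.
\end{thm*}

\subsection{The set $\cK_c$ and the fixed point}

\begin{dfn}
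For $c>0$, let $\cK_c$ be the set of $\mu\in\cP$ such that
\begin{align}
F(x)&\le\tfrac12\le F(1)&&\text{for }0<x<1,\label{eq:median}\\
F(2x)-F(x)&\ge c\,\bigl(F(x)-\tfrac18\bigr)&&\text{for }0<x<1.\label{eq:slope}
\end{align}
\end{dfn}

\begin{lem}\label{l:K}
The set $\cK_c$ is nonempty, convex and compact. Every $\mu\in\cK_c$ satisfies $\mu(\{0\})\le\frac18$ and $\mu([0,\infty))\ge\frac12$.
\end{lem}

\begin{proof}
The set contains $\Dirac_1$ and is defined by affine inequalities. The inequality $F(1)\ge\frac12$ can be written as $F(x)\ge\frac12$ for all $x>1$. All the inequalities then pass to a weak limit for $x$ outside a countable set, and hence for every $x$ by right-continuity. So $\cK_c$ is closed in the compact space $\cP$. The bound on $\mu(\{0\})$ follows by letting $x\to0$ in \eqref{eq:slope}, and the other bound follows from \eqref{eq:median}.
\end{proof}

\begin{lem}[Key Lemma]\label{l:key}
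There is $c>0$, depending only on $m$, such that for all $\mu\in\cK_c$ and all $x\in\R_+$ with $G(x)\le\frac12$,
\[
G(2x)-G(x)\ge c\,\bigl(G(x)-\tfrac18\bigr).
\]
\end{lem}

Before proving it, let us see that it gives the theorem.

\begin{proof}[Proof of Theorem~\ref{t:stat}]
Take $c$ from the Key Lemma and let $\mu\in\cK_c$. By Lemma~\ref{l:K} and \eqref{eq:ends},
\[
\Prob(S=0)\le\theta(\tfrac18)<\tfrac12<\theta(\tfrac12)\le\Prob(S<\infty).
\]
In particular $\Prob(0<S<\infty)>0$. As $m$ has full support, $G$ is strictly increasing on $\R_+$, with limits below $\frac12$ at $0$ and above $\frac12$ at $\infty$. So $\xi S$ has a unique median $\kappa(\mu)\in\R_+$. It depends continuously on $\mu$, since the inequalities $G(x)<\frac12<G(x')$, at continuity points $x<\kappa(\mu)<x'$ of $G$, persist when $\mu$ is slightly perturbed.

The map $T[\mu]=\Phi_{1/\kappa(\mu)}[\mu]$ is therefore continuous on $\cK_c$. The distribution function of $T[\mu]$ is $x\mapsto G(\kappa(\mu)x)$. It satisfies \eqref{eq:median} by the choice of $\kappa(\mu)$, and \eqref{eq:slope} by the Key Lemma. Thus $T$ maps $\cK_c$ to itself and has a fixed point $\bmu$. With $\lcr=1/\kappa(\bmu)$ we have $\Phi_{\lcr}[\bmu]=\bmu$.

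By \eqref{eq:ends}, the numbers $\bmu(\{0\})\le\frac18$ and $\bmu([0,\infty))\ge\frac12$ are fixed points of $\theta$. They are therefore $0$ and $1$, so $\bmu$ is carried by $\R_+$. Finally, if $m$ is non-atomic, then $\bmu(\{x\})=\E\,m(\{x/(\lcr S)\})=0$ for all $x\in\R_+$.
\end{proof}

\subsection{Proof of the Key Lemma}

We first measure what is gained by glueing.

\begin{lem}\label{l:glue}
For every $c>0$, $\mu\in\cK_c$ and $0<t<\frac12$,
\[
H(2t)-H(t)\ge c\,\bigl(H(t/2)-\tfrac1{10}\bigr).
\]
\end{lem}

\begin{proof}
Put $u=F(t/2)\le\frac12$ and $q=u(2-u)=\Prob(B\le t/2)$. For $y\in[t/2,t]$ we have $2y<1$, so \eqref{eq:median} and \eqref{eq:slope} give
\[
\Prob(y<A\le2y)=\bigl(F(2y)-F(y)\bigr)\bigl(2-F(y)-F(2y)\bigr)\ge F(2y)-F(y)\ge c\,(u-\tfrac18).
\]
Condition on $B\le t/2$ and take $y=t-B$. Then $y<A\le2y$ implies $t<S\le2t$, and hence
\[
\Prob(B\le t/2,\ t<S\le2t)\ge cq\,(u-\tfrac18).
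\]
The same bound holds with $A$ in place of $B$. The two events are disjoint, since $A,B\le t/2$ forces $S\le t$. Using $2u=q+u^2$, we obtain
\[
H(2t)-H(t)\ge 2cq\,(u-\tfrac18)=c\,\bigl(q^2-q(\tfrac14-u^2)\bigr).
\]
Here $q^2=\theta(u)\ge H(t/2)$ by \eqref{eq:sandwich}. By the inequality of arithmetic and geometric means,
\[
q(\tfrac14-u^2)=u(\tfrac12-u)\cdot(2-u)(\tfrac12+u)\le\bigl(\tfrac14\bigr)^2\bigl(\tfrac54\bigr)^2<\tfrac1{10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
Let $\eps=\frac1{120}$, so that $\frac1{10}+3\eps=\frac18$. Choose $L>1$ with $m([1/L,L])\ge1-\eps$, and set
\[
c=\eps\cdot\inf\bigl\{m((y,2y]) : \tfrac1{4L}\le y\le2L\bigr\}.
\]
Each of these intervals contains a member of a fixed finite family of intervals $(2^{j/2},2^{(j+1)/2})$, so $c>0$ by full support.

Let $\mu\in\cK_c$ and $G(x)\le\frac12$. We may assume $G(x)>\frac18$, as there is nothing to prove otherwise. Put $J=[\frac{x}{2L},4Lx]$.

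\smallskip
\noindent\textbf{Case 1:} $\Prob(S\in J)\ge\eps$. When $S\in J$ we have $x/S\in[\frac1{4L},2L]$. Conditioning on $S$ gives
\[
G(2x)-G(x)=\Prob(x<\xi S\le2x)\ge\Prob(S\in J)\cdot\frac c\eps\ge c,
\]
which is more than we need.

\smallskip
\noindent\textbf{Case 2:} $\Prob(S\in J)<\eps$. For $t\in J$, the events $\{S\le t\}$ and $\{S\le x/\xi\}$ coincide unless $S\in J$ or $\xi\notin[1/L,L]$. Hence
\begin{equation}\label{eq:flat}
|H(t)-G(x)|\le2\eps\qquad\text{for all }t\in J .
\end{equation}
Together with \eqref{eq:sandwich}, this gives
\[
\theta\bigl(F(2Lx)\bigr)\le H(4Lx)\le\tfrac12+2\eps<\theta(\tfrac12).
\]
So $F(2Lx)<\frac12$, and $2Lx<1$ by \eqref{eq:median}. Every $t\in[x/L,Lx]$ thus satisfies $t<\frac12$ and $t/2\in J$. For such $t$, Lemma~\ref{l:glue} and \eqref{eq:flat} yield
\[
H(2t)-H(t)\ge cw,\qquad\text{where } w=G(x)-\tfrac1{10}-2\eps\in(0,1).
\]
The point $t=x/\xi$ lies in $[x/L,Lx]$ with probability at least $1-\eps$. Therefore
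\[
G(2x)-G(x)=\E\bigl[H(2x/\xi)-H(x/\xi)\bigr]\ge c\,(1-\eps)w\ge c\,(w-\eps)=c\,\bigl(G(x)-\tfrac18\bigr).\qedhere
\]
\end{proof}

The proof of Theorem~\ref{t:main} is complete.

\section{Convergence and uniqueness}\label{s:convergence}

Fix a probability measure $\bmu=\Phi_{\lcr}[\bmu]$ on $\R_+$. In this section a law $\mu$ on $\R_+$ is represented by the function $f(x)=\mu((0,e^x])$, $x\in\R$. We write $\Phi f$ for the function representing $\Phi_{\lcr}[\mu]$, and $\barf$ for the one representing $\bmu$. Rescalings become translations, and $\Phi$ commutes with them. Moreover $f\le g$ implies $\Phi f\le\Phi g$, because $S$ is non-decreasing in each $X_i$.

\subsection{Stability}

The first lemma needs no assumption on $m$.

\begin{lem}\label{l:damp}
There is $K>0$ such that, whenever $\sup|f-\barf|\le\delta\le\frac1{80}$, one has $|\Phi f-\barf|\le4\delta$ on $\R$ and $|\Phi f-\barf|\le\delta/2$ outside $[-K,K]$.
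\end{lem}

\begin{proof}
Change the laws of $X_1,\dots,X_4$ from $\bmu$ to $\mu$ one at a time. By symmetry it suffices to consider the change of $X_1$, with each of the other three having law $\mu$ or $\bmu$. Condition on $X_2,X_3,X_4,\xi$, and put $t=e^x/(\lcr\xi)$. The event $\{S\le t\}$ does not depend on $X_1$ unless $B\le t<B+X_2$, in which case it is $\{X_1\le t-B\}$. So the change in $\Prob(\lcr\xi S\le e^x)$ is at most
\begin{equation}\label{eq:influence}
\delta\cdot\Prob\bigl(\lcr\xi B\le e^x<\lcr\xi(B+X_2)\bigr).
\end{equation}
Summing over the four changes gives the first bound.

Choose $N>1$ such that $\bmu$ and the law of $\lcr\xi$ each give mass at least $1-\frac1{80}$ to $(1/N,N]$. Then $\mu$ gives it mass at least $1-\frac3{80}$. With probability at least $\frac78$, the variables $X_2,X_3,X_4,\lcr\xi$ all lie in this interval. Hence \eqref{eq:influence} is at most $\delta/8$ for $|x|>K:=\log(2N^2)$.
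\end{proof}

Now let $m$ be as in Theorem~\ref{t:unique}. Then $\barf'(x)=\E\,\rho(x-\log(\lcr S))$, with $S$ built from $\bmu$. This derivative is continuous, positive, and tends to $0$ at $\pm\infty$. Set
\[
C=4\Big/\min_{|x|\le K+1}\barf'(x),\qquad \delta_0=\min\bigl(\tfrac1{80},\tfrac1C\bigr).
\]

\begin{lem}\label{l:stable}
For $r\in\R$, $0<\delta\le\delta_0$ and $n\ge0$,
\begin{align*}
f\le\barf(\cdot+r)+\delta&\ \Longrightarrow\ \Phi^nf\le\barf(\cdot+r+2C\delta)+2^{-n}\delta,\\
f\ge\barf(\cdot+r)-\delta&\ \Longrightarrow\ \Phi^nf\ge\barf(\cdot+r-2C\delta)-2^{-n}\delta.
\end{align*}
\end{lem}

\begin{proof}
We may take $r=0$. On $[-K,K]$ we have $\barf+4\delta\le\barf(\cdot+C\delta)$. If $f\le\barf+\delta$, Lemma~\ref{l:damp} applied to $\max(f,\barf)$ therefore gives
\[
\Phi f\le\barf(\cdot+C\delta)+\delta/2\quad\text{on }\R .
\]
Iterate this with $\delta/2,\delta/4,\dots$; the shifts add up to at most $2C\delta$. The second implication is proved in the same way, using $\min(f,\barf)$.
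\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
Let $f_n=\Phi^nf$. For large $r$ we have $\barf(\cdot-r)-\delta_0\le f\le\barf(\cdot+r)+\delta_0$. By Lemma~\ref{l:stable}, the sequence $(f_n)$ is tight and
\[
r_*=\inf\bigl\{r : \limsup\nolimits_n f_n\le\barf(\cdot+r)\text{ pointwise}\bigr\}
\]
is finite. Translating $f$, we may assume $r_*=0$. Every weak limit point $g$ of $(f_n)$ then satisfies $g\le\barf$, and it remains to show that $g=\barf$.

Suppose not. The quantile coupling gives four independent pairs $X_i\ge\bar X_i$, with laws represented by $g$ and $\barf$, such that $\Prob(X_i>\bar X_i)>0$. The corresponding sums satisfy $S\ge\bar S$, and $S>\bar S$ when all four inequalities are strict. Since $m$ has full support,
\[
\barf(x)-\Phi g(x)=\Prob\bigl(\lcr\xi\bar S\le e^x<\lcr\xi S\bigr)>0\qquad\text{for all }x\in\R .
\]
The function $\Phi g$ is continuous, because $m$ has no atoms.

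Choose $K'$ such that $\barf'\le\frac1{8C}$ outside $[-K',K']$. Then choose $0<h\le\min(1,4C\delta_0)$ so small that $\Phi g\le\barf(\cdot-h)$ on $[-K'-1,K'+1]$. Outside this interval, $\Phi g\le\barf\le\barf(\cdot-h)+\frac h{8C}$.

A subsequence of $(f_n)$ converges weakly to $\Phi g$, hence uniformly, as the limit is continuous. So for some $n$,
\[
f_n\le\barf(\cdot-h)+\tfrac h{4C}\quad\text{on }\R .
\]
Lemma~\ref{l:stable} with $\delta=\frac h{4C}$ now gives $r_*\le-h/2$, a contradiction.
\end{proof}

\begin{rem}\label{r:lambda}
For every fully supported $m$ the normalizing constant is unique, so ours is the one found in \cite{KKT}. Indeed, $\barf$ is strictly increasing. Given $h>0$, we can thus choose $0<\delta\le\frac1{80}$ with $\barf+4\delta\le\barf(\cdot+h)$ on $[-K,K]$. Any $f$ is bounded above by $\barf(\cdot+r)+\delta$ for some $r$, and Lemma~\ref{l:damp} then gives $\Phi^nf\le\barf(\cdot+r+nh)+\delta$ for all $n$. If $f$ represents a fixed point of $\Phi_\lambda$, then $\Phi^nf=f(\cdot+n\log(\lambda/\lcr))$, which forces $\log(\lambda/\lcr)\le h$. Hence $\lambda\le\lcr$, and equality follows by symmetry.
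\end{rem}

\section{A short summary}

We have proved Theorems~1 and~2 of \cite{KKT}, together with their one-dimensional forms, under the original hypotheses. The existence of a stationary metric uses only the full support of $m$, and rests on Lemmas~\ref{l:K}--\ref{l:glue} and the theorems of Schauder--Tychonoff and Kolmogorov. The further results of \cite{KKT}, on the geometry of the limit space, on other hierarchical graphs and on the Sierpi\'nski gasket, are not treated here.

\end{document}
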